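\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\EX}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar s}

\title{Supercritical random hypergraphs, high-order components,\\ and the symmetry phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deleting the giant component of a supercritical random graph leaves, in essence, a subcritical random graph. Cooley, Fang, Del Giudice and Kang raised the problem of proving such a symmetry for the $j$-connected components of the random $k$-uniform hypergraph. For $j\ge2$ the classical argument is unavailable, and the second largest component was only known to be of smaller order than the giant.

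We prove the symmetry for all $2\le j<k$ and all hyperedge probabilities $(1+\eps)p_c$ with $\eps$ bounded and $\eps^3n^j\to\infty$. The supercritical hypergraph can be coupled with a dual subcritical one so that, with high probability, their largest non-giant components are the same sets of hyperedges. We also determine the limit law of the sizes of these components. Finally, we show that the symmetry has a threshold of its own. For constant $\eps$ it holds for components down to a fraction $1-1/j$ of the size of the second largest one, and it fails below this size.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The phase transition of the random graph $\mathcal G(n,p)$, discovered by Erd\H os and R\'enyi \cite{ER}, looks the same from both sides once the giant component is set aside. As usual, \emph{whp} means with probability tending to $1$ as $n\to\infty$.

\begin{thm}[\cite{Bol,Luc}]
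Let $\eps\to0$ and $\eps^3n\to\infty$. Whp the largest component of $\mathcal G(n,(1-\eps)/n)$ and the second largest component of $\mathcal G(n,(1+\eps)/n)$ both have $(2+o(1))\eps^{-2}\log(\eps^3n)$ vertices.
\end{thm}

The reason is that the vertices outside the giant span a random graph on fewer vertices, and this graph is subcritical. We study the same phenomenon for high-order connectedness, where no such description is available.

Let $\cH^k(n,p)$ be the hypergraph on $[n]$ in which every $k$-set is a hyperedge independently with probability $p$. Fix $1\le j<k$, and join two $j$-sets if some hyperedge contains both. The connected classes of $j$-sets, together with the hyperedges containing them, are the \emph{$j$-components}, or simply \emph{components}. The \emph{order} $|\Gamma|$ of a component $\Gamma$ is its number of $j$-sets, and its \emph{size} $s(\Gamma)$ is its number of hyperedges. Components are ranked by size, with ties broken by a fixed ordering. Put
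\[
N=\binom nj,\qquad D=\binom{n-j}{k-j},\qquad c_0=\binom kj-1,\qquad p_0=\frac1{c_0D}.
\]
The \emph{nullity} of $\Gamma$ is $\nu(\Gamma)=1+c_0s(\Gamma)-|\Gamma|\ge0$, and $\Gamma$ is a \emph{hypertree} if $\nu(\Gamma)=0$.

\begin{thm}[\cite{CKK,CKP}]\label{thm:ckk}
Let $\eps\to0$, $\eps^3n^j\to\infty$ and $\eps^2n^{1-\gamma}\to\infty$ for some constant $\gamma>0$. Whp $\cH^k(n,(1+\eps)p_0)$ has a component of order $(2+o(1))\eps N/c_0$, and all its other components have order $o(\eps n^j)$.
\end{thm}

Cooley, Fang, Del Giudice and Kang \cite{CFDK} studied the largest components below the threshold, as a first step towards a symmetry between the two phases. They also pointed out the obstacle: for $j\ge2$, the hypergraph outside the giant depends on how the $j$-sets of the giant are arranged, and not only on their number. This leaves the following questions.
\begin{itemize}
\item[(a)] Are the largest non-giant components distributed like the largest subcritical ones?
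\item[(b)] How large are they?
\item[(c)] Does the symmetry extend to the smaller components?
\end{itemize}

\subsection{Main results}

From now on $2\le j<k$ are fixed. We work down to distance $n^{-j/3}$ from the threshold, so we need an accurate critical point, and we define it as in \cite{BCHSS}. Let $\chi(q)$ be the expected size of the component of a given $j$-set in $\cH^k(n,q)$, and let $p_c$ solve
\[
\chi(p_c)=\alpha N^{1/3},
\]
where $\alpha=\alpha(k,j)>0$ is a sufficiently small constant. We will see that $p_c=p_0(1+O(n^{-1}+N^{-1/3}))$.

Throughout the paper, $\eps=\eps(n)>0$ is bounded and
\[
\lambda=\eps^3N\to\infty,\qquad p=(1+\eps)p_c,\qquad \delta=\eps-\log(1+\eps).
\]
The dual parameters $\eps^*\in(0,1)$, $p^*$ and $\vartheta$ are given by
\[
-\eps^*-\log(1-\eps^*)=\delta,\qquad p^*=(1-\eps^*)p_c,\qquad \vartheta=e^{-(\eps+\eps^*)/c_0}.
\]
Let $\cR$ be $\cH^k(n,p)$ with its largest component deleted. Let $\cR^*$ be obtained from $\cH^k(n,p^*)$ by keeping each component independently with probability $\vartheta$. This thinning accounts for the room taken by the giant: $\vartheta$ is the extinction probability of the branching process with offspring $c_0\operatorname{Po}((1+\eps)/c_0)$.

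\begin{thm}\label{thm:sym}
For every fixed $m$ there is a coupling in which whp, for all $i\le m$, the $i$-th largest components of $\cR$ and of $\cR^*$ consist of the same hyperedges. If $\eps\to0$, the same holds with $\cH^k(n,p^*)$ in place of $\cR^*$.
\end{thm}

Thus every property of the largest components transfers from one phase to the other. To describe their sizes, let
\[
\Lambda(s)=\frac{e^{-\eps/c_0}}{c_0^2\sqrt{2\pi}}\cdot\frac{Ns^{-5/2}e^{-\delta s}}{1-e^{-\delta}},
\]
and let $L_i$ be the size of the $i$-th largest component of $\cH^k(n,p)$. We write $O_p(1)$ for a term that is bounded in probability.

\begin{thm}\label{thm:size}
Let $s=s(n)$ be an integer with $\Lambda(s)=\Theta(1)$. The number of $i\ge2$ with $L_i\ge s$ is within $o(1)$ of $\operatorname{Po}(\Lambda(s))$ in total variation. In particular, for every fixed $i\ge2$,
\[
L_i=\delta^{-1}\Bigl(\log\lambda-\frac52\log\log\lambda+O_p(1)\Bigr).
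\]
If $\eps\to0$, then for every real $x$,
\[
\Pr\Bigl(\delta L_2\le\log\lambda-\frac52\log\log\lambda+x\Bigr)\to\exp\Bigl(-\frac{e^{-x}}{4c_0^2\sqrt\pi}\Bigr).
\]
\end{thm}

If $j\le3$ or $\eps n/\log n\to\infty$, then replacing $p_c$ by $p_0$ changes $\eps$ by a factor $1+o(1/\log\lambda)$. In these cases Theorem~\ref{thm:size} also holds for $p=(1+\eps)p_0$.

Our last result concerns question (c). Let $d(s)$ be the total variation distance between the families of components of size at least $s$ in $\cR$ and in $\cR^*$.

\begin{thm}\label{thm:depth}
\begin{itemize}
\item[(1)] If $\eps=n^{-o(1)}$, then for every fixed $0<\xi<1$,
\[
d\bigl((j-1+\xi)\delta^{-1}\log n\bigr)\to0\qquad\text{and}\qquad d\bigl((j-1-\xi)\delta^{-1}\log n\bigr)\to1.
\]
\item[(2)] If $\eps^2n^{j-1}\to\infty$, which is automatic for $j\ge3$, then $d(1)\to1$.
\end{itemize}
\end{thm}

In case (1) we have $L_2=(j+o(1))\delta^{-1}\log n$ whp, so the symmetry ends at size $(1-1/j+o(1))L_2$.

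\subsection{Related work}

For $j=1$ the duality argument for graphs extends to hypergraphs; see Behrisch, Coja-Oghlan and Kang \cite{BCK} and Bollob\'as and Riordan \cite[Section~8]{BR}. For $j\ge2$ the threshold was found by Cooley, Kang and Person \cite{CKP} and by Lu and Peng \cite{LP}. The order of the giant was found by Cooley, Kang and Koch \cite{CKK}, and Dhara and Kang \cite{DK} recently treated constant $\eps$ for $(k,j)=(3,2)$. We know of no earlier bound on the second largest component beyond $o(\eps n^j)$, even for constant $\eps$. The formula for $L_i$ in Theorem~\ref{thm:size} is the supercritical counterpart of the one in \cite{CFDK}.

Duality has also been studied for percolation on graphs other than the complete graph. Van der Hofstad, Luczak and Spencer \cite{HLS} bounded the second largest cluster of the two-dimensional Hamming graph, and Hutchcroft \cite{HutNA} estimated the tail of finite supercritical clusters on certain nonamenable graphs.

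Our proofs borrow several ideas. Lemma~\ref{lem:degree} is a version of the bounded degree lemma of \cite{CKP}. The analysis of $\chi$ follows Aizenman and Newman \cite{AN} and Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS}. Lemma~\ref{lem:entropy} uses the relative entropy method of Dewan and Muirhead \cite{DM} and Hutchcroft \cite{HutTri}. The uniqueness proof starts from the argument of Aizenman, Kesten and Newman \cite{AKN}, with random marks as in \cite{HutLoc}. The step that yields the symmetry is in Section~\ref{sec:near}. There we follow a search at probability $p$ through the number of hyperedges it would still expect to find at probability $p^*$.

\section{Proof of Theorems~\ref{thm:sym} and~\ref{thm:size}}\label{sec:main}

We write $c,C$ for positive constants and assume that $n$ is large. Note that $\delta=\Theta(\eps^2)$ and $\eps^*=\Theta(\eps)$, that $\eps^*$ is bounded away from $1$, and that $\eps^*\sim\eps$ if $\eps\to0$. Put
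\[
\bs=\eps^{-2}\log\lambda,\qquad \sigma=\lambda^{-1/(100j)},\qquad S=\sigma^2\eps N.
\]
For every constant $b$ we have $\sigma\log^b\lambda\to0$ and $\bs\log^b\lambda=o(S)$. We call $\eps$ \emph{small} if $\eps\le n^{-1/100}$, in which case $\eps\le\sigma$, and \emph{large} otherwise, in which case $\lambda\ge n$. In both cases $\bs=\Omega(\log n)$.

Let $V$ be the set of all $j$-sets. A $k$-set \emph{touches} $X\subseteq V$ if it contains a member of $X$. We write $\cH-X$ for the hypergraph $\cH$ with all hyperedges touching $X$ deleted. Let $\cC^X(x)$ be the component of $x$ in $\cH-X$, and let $\cC(x)=\cC^\emptyset(x)$. Define
\[
\Delta(X)=\max_{L\subseteq[n],\ |L|<j}\ n^{|L|-j}\,|\{x\in X:L\subseteq x\}|,
\]
so that $\Delta(X)\le|X|/n$. We call $X$ \emph{admissible} if $|X|\le\bs\log^3\lambda$ and $\Delta(X)\le n^{-1/3}$. All estimates are uniform over admissible sets $X$ and over $x\notin X$.

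For a possible component $\Gamma$, let $V(\Gamma)$ be its set of $j$-sets. If $V(\Gamma)\cap X=\emptyset$, then $\Gamma$ is a component of $\cH^k(n,q)-X$ with probability
\[
\mu_q^X(\Gamma)=q^{s}(1-q)^{a-s},
\]
where $s=s(\Gamma)$ and $a=a^X(\Gamma)$ is the number of $k$-sets that touch $V(\Gamma)$ but not $X$. Otherwise we set $\mu^X_q(\Gamma)=0$. Write $q=(1+\eps_q)p_c$. For both $q=p$ and $q=p^*$ we have $\log(1+\eps_q)=\eps_q-\delta$, and hence
\begin{equation}\label{eq:ratio}
\log\frac{\mu_q^X(\Gamma)}{\mu_{p_c}^X(\Gamma)}=-\delta s+\eps_q\frac{s-p_ca}{1-p_c}+O(\eps^2p_c^2a).
\end{equation}
The symmetry will come from showing that $s-p_ca$ is usually very small. The two main lemmas are as follows. In both, $K$ is any sufficiently large constant.

\begin{lem}\label{lem:first}
Let $s$ be an integer with $\Lambda(s)=\Theta(1)$, and let $\cW$ be the set of possible components with size in $[s,K\bs]$. For every admissible $X$,
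\[
\sum_{\Gamma\in\cW}\mu_p^X(\Gamma)=\Lambda(s)+o(1),\qquad \sum_{\Gamma\in\cW}\bigl|\mu_p^X(\Gamma)-\vartheta\mu_{p^*}^X(\Gamma)\bigr|=o(1).
\]
Moreover, for some constant $C$, the $\Gamma\in\cW$ that violate
\begin{equation}\label{eq:stay}
\Delta(X\cup V(\Gamma))\le C\bigl(\Delta(X)+n^{-1/2}\bigr)
\end{equation}
have total mass $e^{-\Omega(\sqrt n)}$ under both $\mu_p^X$ and $\mu_{p^*}^X$.
\end{lem}

\begin{lem}\label{lem:giant}
Whp $\cH^k(n,p^*)$ has no component of size larger than $K\bs$, and $\cH^k(n,p)$ has exactly one.
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:sym} and~\ref{thm:size}]
We have $\Lambda(s)=\Theta(\lambda(\delta s)^{-5/2}e^{-\delta s})$. Thus $\Lambda(s)=\Theta(1)$ exactly when $\delta s=\log\lambda-\frac52\log\log\lambda+O(1)$. Fix such an integer $s$. Let $\cF$ and $\cF^*$ be the families of components of $\cH^k(n,p)$ and of $\cR^*$ that belong to $\cW$. By Lemma~\ref{lem:giant}, whp these are exactly the components of size at least $s$ in $\cR$ and in $\cR^*$.

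The probability that $\Gamma_1,\dots,\Gamma_m\in\cW$ are distinct members of $\cF$ is
\[
\pi_m(\Gamma_1,\dots,\Gamma_m)=\prod_{i=1}^m\mu_p^{X_i}(\Gamma_i),\qquad X_i=V(\Gamma_1)\cup\dots\cup V(\Gamma_{i-1}).
\]
The corresponding probability $\pi_m^*$ for $\cF^*$ has factors $\vartheta\mu_{p^*}^{X_i}(\Gamma_i)$. Every $\mu_q^X$ has total mass at most $N$. So for fixed $m$, the tuples that violate \eqref{eq:stay} at some step have mass $o(1)$. For the other tuples every $X_i$ is admissible. Applying Lemma~\ref{lem:first} $m$ times gives
\begin{equation}\label{eq:moments}
\|\pi_m\|_1=\Lambda(s)^m+o(1),\qquad\|\pi_m-\pi_m^*\|_1=o(1).
\end{equation}
The first quantity is the $m$-th factorial moment of $|\cF|$, so the Poisson law follows. It implies the formula for $L_i$. If $\eps\to0$ and $\delta s=\log\lambda-\frac52\log\log\lambda+x+o(1)$, then $\Lambda(s)\to e^{-x}/(4c_0^2\sqrt\pi)$. This proves Theorem~\ref{thm:size}.

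For a family $F$ of $m$ members of $\cW$, listed in any order, the Bonferroni inequalities give
\[
\Bigl|\Pr(\cF=F)-\sum_{i<l}\frac{(-1)^i}{i!}\pi_{m+i}(\{F\}\times\cW^i)\Bigr|\le\frac1{l!}\pi_{m+l}(\{F\}\times\cW^l),
\]
and likewise for $\cF^*$. By \eqref{eq:moments},
\[
\sum_{|F|=m}\bigl|\Pr(\cF=F)-\Pr(\cF^*=F)\bigr|\le\frac{2\Lambda(s)^{m+l}}{l!}+o(1).
\]
Here $l$ is arbitrary, and $|\cF|$ and $|\cF^*|$ have bounded means. Hence $\cF$ and $\cF^*$ are at total variation distance $o(1)$. For fixed $m$, choosing $s$ with $\Lambda(s)$ large makes $\Pr(|\cF|<m)$ as small as we like. Theorem~\ref{thm:sym} follows, and its last sentence holds because $\vartheta\to1$ when $\eps\to0$.
\end{proof}

\section{Search process and susceptibility}

\subsection{The search process}

We reveal $\cC^X(x)$ one $k$-set at a time. The set $A$ of \emph{discovered} $j$-sets is initially $X\cup\{x\}$, and a queue initially holds $x$. A $k$-set is \emph{pending} if it touches $A$, does not touch $X$, and has not been queried. Let $B$ be the set of pending $k$-sets.

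In each \emph{round} we remove a $j$-set $y$ from the queue and query in turn the pending $k$-sets containing $y$. When a query finds a hyperedge, its undiscovered $j$-subsets join $A$ and the queue. A query is a \emph{clash} if its $k$-set contains a member of $A\setminus\{y\}$. The search ends when $B=\emptyset$, after
\[
T=a^X(\cC^X(x))\le D|\cC^X(x)|
\]
queries. It may then be restarted from a new root, with $A$ in the role of $X$.

For $y\ne z$, let $c_0DP(y,z)$ be the number of $k$-sets containing $y\cup z$, and let $P(y,y)=0$. Then $P$ is a symmetric stochastic matrix on $V$. Put $G(y,z)=n^{-|y\setminus z|}$. The rows of $G$ have bounded sums, and
\begin{equation}\label{eq:G}
P\le CG,\qquad G^2\le CG,\qquad \sum_{z\in A\setminus\{y\}}G(y,z)\le2^j\Delta(A).
\end{equation}
For the second bound, note that $O(n^i)$ sets $w\in V$ have $i$ vertices outside $y\cup z$, and each of them satisfies $|w\setminus y|+|w\setminus z|\ge|y\setminus z|+i$. For the third, group the terms by $y\cap z$.

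By \eqref{eq:G}, at most $C\Delta(A)D$ of the $k$-sets containing $y$ contain another member of $A$. Hence, at any time,
\begin{equation}\label{eq:rounds}
\begin{gathered}
\text{every round so far has had at most $C\Delta(A)D$ clashes, and}\\
\text{every completed round has had between $(1-C\Delta(A))D$ and $D$ queries.}
\end{gathered}
\end{equation}
Since $\binom{k-1}{j-1}<\binom kj$, we can fix $\eta>0$ such that $p_1=(1+\eta)p_0$ satisfies
\begin{equation}\label{eq:p1}
p_1D\Bigl(\binom{k-i}{j-i}-1\Bigr)\le1-\eta\qquad\text{for }1\le i<j.
\end{equation}

\begin{lem}\label{lem:degree}
Continue the search from any state with success probability $q\le p_1$, allowing restarts. Let $A_0$ be a fixed set containing the initially discovered $j$-sets and all roots. With probability $1-e^{-\Omega(\sqrt n)}$, at all times
\[
\Delta(A)\le C\bigl(\Delta(A_0)+|A|/N+n^{-1/2}\bigr).
\]
\end{lem}

\begin{proof}
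Let $\deg_A(L)$ count the members of $A$ containing $L$, and fix $L$ with $1\le|L|<j$. Let $Z_t$ be the increase of $\deg_A(L)$ at query $t$, and let $z_t$ be its conditional mean. The $Z_t$ are nonnegative and bounded, so $\exp(c\sum_{i\le t}(Z_i-(1+\eta)z_i))$ is a supermartingale for small $c$. With the stated probability, therefore, $\sum_{i\le t}Z_i\le(1+\eta)\sum_{i\le t}z_i+\sqrt n$ for all $t$ and all $L$.

By \eqref{eq:p1}, the round of $y$ contributes at most $1-\eta$ to $\sum z_i$ if $L\subseteq y$. Otherwise it contributes at most $Cn^{-|L\setminus y|}$. Thus
\[
\eta^2\deg_A(L)\le\deg_{A_0}(L)+C\sum_{L'\subsetneq L}n^{|L'|-|L|}\deg_A(L')+\sqrt n.
\]
Multiply by $n^{|L|-j}$ and use induction on $|L|$, starting from $\deg_A(\emptyset)=|A|$.
\end{proof}

\subsection{Susceptibility}

In this subsection $0<q\le p_1$, $\chi=\chi(q)$ and $\tau(x,y)=\Pr_q(y\in\cC(x))$. Put $G_b(x,y)=G(x,y)+(1+\chi)^b/N$. By \eqref{eq:G}, we have $G_bG_{b'}\le CG_{b+b'}$ and $PG_b\le CG_b$. We also use that $qD(1+\chi)\le C\chi$, which holds because $qD\le\min(\chi,C)$.

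\begin{lem}\label{lem:tau}
We have $\tau\le CG_1$.
\end{lem}

\begin{proof}
Write $\tau(x,y)=\tau_i$ when $|x\cap y|=i$. Then $\tau_j=1$ and $\binom{n-j}j\tau_0\le1+c_0\chi$. Let $0<i<j$. If $y\in\cC(x)$, then some hyperedge $e\supset y$ contains a $j$-set $z\ne y$ that is joined to $x$ without $e$. Hence $\tau_i\le q\sum_{e,z}\tau(x,z)$.

If $e\cap x=y\cap x$, then $\binom{k-i}{j-i}-1$ choices of $z$ have $|z\cap x|=i$, and the others have $|z\cap x|<i$. For $l\ge1$ there are $O(Dn^{-l})$ sets $e$ with $|e\cap x|=i+l$. By \eqref{eq:p1} we can move the terms with $\tau_i$ to the left, and obtain
\[
\tau_i\le C\Bigl(\max_{l<i}\tau_l+\max_{l>i}n^{i-l}\tau_l\Bigr).
\]
Fix $R>\max(2C,1)$ and put $\psi_i=R^i\tau_0+(R/n)^{j-i}$. Then $\psi_l\le\psi_i/R$ for $l<i$, and $n^{i-l}\psi_l\le\psi_i/R$ for $l>i$. So $\tau_i/\psi_i$ is largest at $i=0$ or $i=j$, where it is at most $1$.
\end{proof}

For $R\subseteq V$ and a $k$-set $e$ touching $R$, define the \emph{loss} $\ell(R,e)$ by requiring that the expected number of hyperedges in $\bigcup_{y\subset e}\cC^R(y)$ equals $c_0\chi\,(1-\ell(R,e))$. At most $c_0$ of the $j$-sets $y\subset e$ lie outside $R$, so $0\le\ell(R,e)\le1$.

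\begin{lem}\label{lem:loss}
If $x\in R$ and $x\subset e$, then
\[
\ell(R,e)\le C\Bigl(\frac1n+\frac{(1+\chi)^2}N+\sum_{y\subset e,\,y\ne x}\ \sum_{z\in R}G_1(y,z)\Bigr).
\]
\end{lem}

\begin{proof}
We first show that, for all $X\subseteq V$ and $y\in V$,
\begin{equation}\label{eq:avoid}
\chi-\EX\, s(\cC^X(y))\le C\chi\sum_{z\in X}G_1(y,z).
\end{equation}
This is trivial if $y\in X$. Otherwise condition on $\cC^X(y)$, and let $Y$ be its set of $j$-sets. Every further hyperedge of $\cC(y)$ is either a hyperedge $f$ touching both $X$ and $Y$, or lies in $\cC^Y(u)$ for some $u\subset f$ and some such $f$. The conditioning involves none of these $k$-sets. So the left side is at most $CqD(1+\chi)\sum_{z\in X}(\tau P)(y,z)$, and \eqref{eq:avoid} follows from Lemma~\ref{lem:tau}.

Now reveal in turn the components in $\cH-R$ of the $j$-subsets $y_1,\dots,y_{c_0}$ of $e$ other than $x$. At step $i$, apply \eqref{eq:avoid} with $X$ the union of $R$ and the components already revealed. These components add at most $\sum_{l<i}(G_1\tau)(y_i,y_l)\le C(n^{-1}+(1+\chi)^2/N)$ to the expectation of the sum in \eqref{eq:avoid}.
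\end{proof}

Put $\hat p(q)=q+q/(c_0\chi(q))$. The next lemma says that this function is almost constant below $p_c$.

\begin{lem}\label{lem:chi}
We have $p_c=p_0(1+O(n^{-1}+N^{-1/3}))$, $\chi(p^*)=\Theta(1/\eps)$ and $\hat p(p^*)=p_c(1+O(\sigma\eps))$.
\end{lem}

\begin{proof}
Let $R=V(\cC(x))$, and let $\partial$ be the set of absent $k$-sets touching $R$. Wald's identity for the search gives $\EX T=\chi/q$ and $\EX|\partial|=(1-q)\chi/q$. By Russo's formula,
\[
(1-q)\chi'=\EX\sum_{e\in\partial}\bigl(1+c_0\chi(1-\ell(R,e))\bigr),
\qquad\text{so}\qquad
\hat p'=\frac q{(1-q)\chi}\,\EX\sum_{e\in\partial}\ell(R,e).
\]
If $w,z\in R$, then $x$, $w$ and $z$ are joined by hyperedge-disjoint paths either to one $j$-set, or to three distinct $j$-subsets of a further hyperedge. Apply the BK inequality \cite{BK} and average over $x$. This gives
\[
\EX\sum_{w,z\in R}(PG_1)(w,z)\le\frac{C(1+\chi)}N\operatorname{tr}\bigl((I+P)\tau PG_1\tau\bigr)\le\frac{C(1+\chi)}N\operatorname{tr}(PG_3).
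\]
Since $P$ has zero diagonal, $\operatorname{tr}(PG_3)/N\le n^{-1}+(1+\chi)^3/N$. With Lemma~\ref{lem:loss} we obtain
\begin{equation}\label{eq:deriv}
0\le\hat p'(q)\le C\bigl(n^{-1}+\chi(q)^3/N\bigr)\qquad(0<q\le p_1).
\end{equation}
Choose $\alpha$ so that $C\alpha^3\le1/4$, and put $q_0=\min(p_c,p_1)$. On $(0,q_0]$ the function $g(q)=\hat p(q)-q=q/(c_0\chi(q))$ satisfies $-1\le g'\le-1/2$. Since $\hat p(0+)=p_0$, we have $g(q_0)\ge p_0-q_0$. Also $g(q_0)\ge cq_0N^{-1/3}$, and so $g(q_0)\ge cp_0N^{-1/3}$. Therefore $\int_0^{q_0}\chi^3\le Cp_0^3/g(q_0)^2\le Cp_0N^{2/3}$, and \eqref{eq:deriv} gives
\[
0\le\hat p(q_0)-\hat p(q)\le C\bigl((q_0-q)/n+p_0N^{-1/3}\bigr)\qquad(0<q\le q_0).
\]
Letting $q\to0$ shows that $q_0<\hat p(q_0)=p_0(1+O(n^{-1}+N^{-1/3}))<p_1$. So $q_0=p_c$, and the first claim follows because $g(p_c)=O(p_cN^{-1/3})$. The second follows from $g(p^*)=g(p_c)+\Theta(\eps p_c)$. For the third, take $q=p^*$ and use $N^{-1/3}=\eps\lambda^{-1/3}$.
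\end{proof}

\subsection{Two general bounds}

\begin{lem}\label{lem:entropy}
For $p^*\le q\le p$, $v\ge\eps^{-2}$ and any $X$, we have $\EX_q\min(|\cC^X(x)|,v)\le C\eps v$.
\end{lem}

\begin{proof}
Consider the laws of the whole search at probabilities $p^*$ and $q$. By the chain rule, the relative entropy of the first with respect to the second is at most
\[
\EX_{p^*}T\cdot\frac{(q-p^*)^2}{q(1-q)}\le\frac{\chi(p^*)}{p^*}\cdot C\eps^2p_c=O(\eps).
\]
Relative entropy dominates squared Hellinger distance. So every event $E$ determined by the search satisfies $(\sqrt{\Pr_q(E)}-\sqrt{\Pr_{p^*}(E)})^2\le C\eps$, and hence $\Pr_q(E)\le2\Pr_{p^*}(E)+2C\eps$. Apply this to $\{|\cC^X(x)|>u\}$ and integrate over $0\le u\le v$. The result is $O(\eps^{-1}+\eps v)$.
\end{proof}

\begin{lem}\label{lem:count}
Let $q\le p$, and let $\cY$ be a family of possible components of size $\Omega(\bs)$. If $\Pr_q(\cC^X(x)\in\cY)=o(\bs/N)$ uniformly in $x$, then $\mu_q^X(\cY)=o(1)$. In particular, a bound $O(\eps\lambda^{-2})$ suffices.
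\end{lem}

\begin{proof}
If $\cC^X(x)$ has size $s$ and order at most $cs$, then $s$ of the first $cDs$ queries succeed. This has probability at most $(ecDq)^s$. As $\bs=\Omega(\log n)$, such members of $\cY$ have total mass $o(1)$ if $c$ is small. Every other member contains $\Omega(\bs)$ roots $x$. Finally, $\bs/N=\eps\lambda^{-1}\log\lambda$.
\end{proof}

\section{The search close to the critical point}\label{sec:near}

In this section $\eps$ is small, $X$ is admissible and $\cC=\cC^X(x)$. The quantities $\chi$, $\hat p$, $\tau$ and $\ell$ are always taken at $p^*$, while the search runs at a probability $q\in\{p^*,p_c,p\}$.

\begin{lem}\label{lem:near}
Let $K$ be a sufficiently large constant. With $\Pr_q$-probability $1-O(\eps\lambda^{-2})$ the following hold.
\begin{itemize}
\item[(1)] If $s(\cC)\le K\bs$ or $p_cT\le K\bs$, then $|s(\cC)-p_cT|\le2\sigma^{1/3}/\eps$.
\item[(2)] If $q=p^*$, then $s(\cC)\le K\bs$. If $q=p$, then $s(\cC)\le K\bs$ or $|\cC|\ge S$.
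\end{itemize}
\end{lem}

The length of the queue is too crude a statistic here, because clashes affect its drift at order $1/n$, and $\eps$ may be far smaller than $1/n$. We replace it by a potential that already includes their average effect.

\subsection{The potential}

Let $A\subseteq V$, and let $B$ be a set of $k$-sets touching $A$. Make each $k$-set that lies in $B$ or does not touch $A$ present independently with probability $p^*$. Define $U(A,B)$ so that $c_0\chi U(A,B)$ is the expected number of present $k$-sets connected to $A$.

For $e\in B$, let $R$ be the set of $j$-sets connected to $A$ without using $e$, and put $\ell_e=\EX\,\ell(R,e)$. Let $U^1$ and $U^0$ be the values of $U$ after a successful and an unsuccessful query of $e$. Conditioning on $R$ gives $U^1-U^0=1-\ell_e$. Conditioning on $e$ gives $U=(1-p^*)U^0+p^*U^1+p^*/(c_0\chi)$. Hence a query with outcome $\omega\in\{0,1\}$ changes $U$ by exactly
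\begin{equation}\label{eq:step}
(\omega-\hat p)-(\omega-p^*)\ell_e .
\end{equation}

Call $(A,B)$ \emph{good} if $\Delta(A)\le\sigma$, $|A|\le\sigma\eps N$ and $p_c|B|\le\sigma\eps^2N$. We claim that in a good pair,
\begin{equation}\label{eq:smallloss}
\ell_e\le C\sigma\quad\text{if $e\in B$ contains exactly one member of $A$.}
\end{equation}
For $w\notin A$ put $\beta(w)=p^*|\{f\in B:w\subset f\}|$. Then $\beta(w)\le C\sum_{z\in A}P(z,w)$ and $\sum_w\beta(w)\le Cp_c|B|$. For $z\notin A$ we have $\Pr(z\in R)\le\sum_{w\notin A}\beta(w)\tau(w,z)$. So by \eqref{eq:G} and Lemma~\ref{lem:tau}, every $y\notin A$ satisfies
\[
\EX\sum_{z\in R}G_1(y,z)\le C\Bigl(\Delta(A)+\frac{|A|\chi}N+\frac{p_c|B|\chi^2}N\Bigr)\le C\sigma.
\]
Lemma~\ref{lem:loss} now gives \eqref{eq:smallloss}.

Next we claim that in a good state of the search,
\begin{equation}\label{eq:pending}
p_c|B|\le C(U+1).
\end{equation}
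Suppose that $m$ sets wait in the queue. Then $|B|\le(m+1)D$, and at least $mD/2$ pending $k$-sets contain exactly one member of $A$. Remove these from $B$ one at a time. The pair stays good, and by \eqref{eq:step} and \eqref{eq:smallloss} each removal lowers $U$ by at least $p^*/2$. So $U\ge mDp^*/4$, which proves \eqref{eq:pending}.

Let $U_t$ be the potential after $t$ queries, and let $\omega_t$ and $\ell_t$ be the outcome and the loss of query $t$. Then $U_t\ge0$ and $U_T=0$. By \eqref{eq:avoid}, $U_0=(1+o(1))/c_0$. Let $T'$ be the first time at which the state is not good, or $\infty$ if there is none. The initial state is good. For $t\le\min(T,T')$, \eqref{eq:rounds} and \eqref{eq:smallloss} give
\begin{equation}\label{eq:sumloss}
p_c\sum_{i\le t}\ell_i\le C\sigma(p_ct+1).
\end{equation}
Consider the $\Pr_q$-martingales $W_t=\sum_{i\le t}(\omega_i-q)$ and $M_t=\sum_{i\le t}(\omega_i-q)\ell_i$. Summing \eqref{eq:step}, and using \eqref{eq:sumloss} and Lemma~\ref{lem:chi}, we find that for $t\le\min(T,T')$,
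\begin{equation}\label{eq:U}
U_t=W_t+\eps_qp_ct-M_t+O(1+\sigma\eps p_ct).
\end{equation}
Note that $W_t+\eps_qp_ct$ is the number of hyperedges found minus $p_ct$.

\subsection{Proof of Lemma~\ref{lem:near}}

Let $Z$ be a martingale starting at $0$, with increments bounded by $1$ and total predictable quadratic variation $\langle Z\rangle\le v$. Freedman's inequality \cite{Fre} states that $\Pr(\max|Z_t|\ge z)\le2\exp(-z^2/(2v+2z/3))$. For $z\ge4$ it follows that
\begin{equation}\label{eq:freedman}
\Pr(\max|Z_t|\ge z)\le\frac{8\,\EX\langle Z\rangle}{z^2}\exp\Bigl(-\frac{cz^2}{v+z}\Bigr).
\end{equation}
Indeed, by Doob's inequality $|Z|$ reaches $z/2$ with probability at most $4\EX\langle Z\rangle/z^2$, and from there it must move a further $z/4$.

Stop $W$ and $M$ at time $\min(T,T',\lfloor u/p_c\rfloor)$, where $u\ge\eps^{-2}$. Their quadratic variations are at most $2u$. By Lemma~\ref{lem:entropy} and $T\le D|\cC|$, they have means $O(\eps u)$. By \eqref{eq:freedman}, each martingale reaches $\eps u/16$ in absolute value with probability $O(\eps e^{-c\eps^2u})$. Sum over $u=2^{i-1}K\bs$ for $i\ge0$. If $K$ is large, then with probability $1-O(\eps\lambda^{-2})$,
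\begin{equation}\label{eq:WM}
|W_t|+|M_t|\le\frac\eps4\max(p_ct,K\bs/2)\qquad\text{for all }t\le\min(T,T').
\end{equation}
For $u=2K\bs$, \eqref{eq:sumloss} gives the better bounds $\langle M\rangle=O(\sigma\bs)$ and $\EX\langle M\rangle=O(\sigma\eps\bs)$. Apply \eqref{eq:freedman} with $z=\sigma^{1/3}/\eps\ge\sigma^{-2/3}$. With probability $1-O(\eps\exp(-\sigma^{-1/4}))$,
\begin{equation}\label{eq:M}
|M_t|\le\sigma^{1/3}/\eps\qquad\text{for all }t\le\min(T,T',2K\bs/p_c).
\end{equation}
Assume \eqref{eq:WM}, \eqref{eq:M} and the conclusion of Lemma~\ref{lem:degree}. Together they hold with probability $1-O(\eps\lambda^{-2})$. We claim that
\begin{equation}\label{eq:good}
T'>\min(T,2S/p_c).
\end{equation}
Suppose that $t=T'$ violates this. By \eqref{eq:WM}, the search has found $O(S)$ hyperedges by time $t$. So $|A|=O(\sigma^2\eps N)$ and $\Delta(A)=O(\sigma^2)$. By \eqref{eq:U}, $U_{t-1}=O(\eps S)$. One query adds $O(D)$ pending $k$-sets, so \eqref{eq:pending} gives $p_c|B|=O(\sigma^2\eps^2N)$ at time $t$. Thus the state at time $t$ is good, a contradiction.

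For $t\le\min(T,2S/p_c)$, the number of hyperedges found by time $t$ is $(1+o(1))p_ct+o(\bs)$. So either hypothesis in (1) implies $p_cT\le2K\bs$. Then \eqref{eq:U} at time $T$ reads
\[
s(\cC)-p_cT=M_T+O(1+\sigma\eps\bs),
\]
and (1) follows from \eqref{eq:M}.

Now let $q\ne p_c$. If $t\le T$ and $K\bs/2\le p_ct\le2S$, then by \eqref{eq:U} and \eqref{eq:WM}, $U_t$ is nonzero and has the sign of $\eps_q$. Recall that $U_t\ge0$ and $U_T=0$. So either $p_cT<K\bs/2$, and then $s(\cC)\le K\bs$, or $q=p$ and $p_cT>2S$, and then $|\cC|\ge T/D\ge S$. \qed

\section{Counting large components: Proof of Lemma~\ref{lem:first}}

When $\eps$ is large, the relevant components are small enough for a direct comparison with a branching process. The next lemma is valid for all $\eps$.

\begin{lem}\label{lem:small}
Let $1\le w\le n^{1/20}$, $|X|\le w$ and $x\notin X$. Let $\Gamma$ range over the possible components of size at most $w$ that contain $x$ and avoid $X$.
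\begin{itemize}
\item[(1)] For $q\in\{p,p^*\}$,
\[
\mu_q^X(\Gamma)=\mu_{p_c}^X(\Gamma)\exp\bigl(-\delta s(\Gamma)+\eps_q(\nu(\Gamma)-1)/c_0+O(\eps n^{-1/2})\bigr).
\]
\item[(2)] For every constant $b$, we have $\sum_{\Gamma:\,\nu(\Gamma)\ge1}e^{b\nu(\Gamma)}\mu_{p_c}^X(\Gamma)=O(w^2/n)$.
\item[(3)] For $s\le w$, the $\Pr_{p_c}$-probability that $\cC^X(x)$ is a hypertree of size $s$ is $b_s+O(n^{-1/2})$, where
\[
b_s=\frac{(s+1/c_0)^{s-1}e^{-s-1/c_0}}{c_0\,s!}\sim\frac{s^{-3/2}}{c_0\sqrt{2\pi}}\qquad(s\to\infty).
\]
\end{itemize}
\end{lem}

\begin{proof}
While at most $w$ hyperedges have been found, there have been $O(w)$ rounds and $\Delta(A)=O(w/n)$. Also $p_cD=1/c_0+O(n^{-2/3})$. By \eqref{eq:rounds}, $p_ca^X(\Gamma)=|\Gamma|/c_0+O(n^{-1/2})$, so (1) follows from \eqref{eq:ratio}.

During this period there are $O(Dw^2/n)$ clashes. At least $i$ of them succeed with probability at most $(Cw^2/n)^i$. The nullity is at most $c_0$ times the number of successful clashes, which gives (2).

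For (3), pad each round to $D$ trials with independent dummy trials. With probability $1-O(w^2/n)$ no clash and no dummy trial succeeds. Further, $\operatorname{Bin}(D,p_c)$ is within $O(n^{-2/3})$ of $\operatorname{Po}(1/c_0)$ in total variation. So, up to an error $O(n^{-1/2})$, the search agrees during this period with a branching process with offspring $c_0\operatorname{Po}(1/c_0)$. By Dwass's formula \cite{Dwa}, this process has total progeny $t=1+c_0s$ with probability $t^{-1}\Pr(\operatorname{Po}(t/c_0)=s)=b_s$.
\end{proof}

For large $\eps$ we use this lemma with $w=\bs\log^3\lambda$, which is at most $n^{1/20}$.

\begin{lem}\label{lem:local}
Let $X$ be admissible, let $s=\Theta(\bs)$ be an integer, and let $m=\lceil\xi\eps^{-2}\rceil$ for a constant $\xi>0$. Then
\[
\Pr\nolimits_{p_c}\bigl(s\le s(\cC^X(x))<s+m\bigr)=(1+o(1))\frac{ms^{-3/2}}{c_0\sqrt{2\pi}}.
\]
\end{lem}

\begin{proof}
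For large $\eps$ this follows from parts (2) and (3) of Lemma~\ref{lem:small}. So let $\eps$ be small. The right side is then $\Theta(\eps\log^{-3/2}\lambda)$.

Fix a nonzero smooth function $\phi\ge0$ of compact support. Let $H_y$ be the time at which a standard Brownian motion started at $y\ge0$ first hits $0$, and put $f(y,v)=\EX\,\phi(v+H_y)$. Since $\EX e^{i\theta H_y}=e^{-y\sqrt{-2i\theta}}$, Fourier inversion shows that $f_v+\frac12f_{yy}=0$ and that all derivatives of $f$ are bounded on $[0,\infty)\times\mathbb R$. Also $f(0,v)=\phi(v)$, and $f(y,v)=0$ for $v$ to the right of the support of $\phi$.

Under $\Pr_{p_c}$, the increment \eqref{eq:step} has conditional mean $O(\eps p_c(\sigma+\ell_t))$, second moment $p_c(1+O(\sigma+\ell_t))$, and third absolute moment $O(p_c)$. By Taylor's theorem and $\eps\le\sigma$, the process
\[
f\bigl(\eps U_t,\ \eps^2(p_ct-s)\bigr)
\]
has conditional drift $O(\eps^2p_c(\sigma+\ell_t))$ at step $t$. Take $K$ large with $K\bs\ge2s$, and stop at $\min(T,T',\lfloor K\bs/p_c\rfloor)$. By \eqref{eq:sumloss} and Lemma~\ref{lem:entropy}, the expected total drift is $O(\eps\sigma\log\lambda)$. By \eqref{eq:good}, the final value equals $\phi(\eps^2(p_cT-s))$ with probability $1-O(\eps\lambda^{-2})$. Hence
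\[
\EX\,\phi\bigl(\eps^2(p_cT-s)\bigr)=f(\eps U_0,-\eps^2s)+O(\eps\sigma\log\lambda)=(1+o(1))\frac{\eps^{-2}s^{-3/2}}{c_0\sqrt{2\pi}}\int\phi .
\]
The last step uses $\eps^2s\to\infty$ and the density $y(2\pi v^3)^{-1/2}e^{-y^2/(2v)}$ of $H_y$.

By Lemma~\ref{lem:near}(1), outside an event of probability $O(\eps\lambda^{-2})$, the size and $p_cT$ differ by $o(\eps^{-2})$ whenever either is at most $K\bs$. It remains to approximate the indicator of $[0,\xi]$ from above and below by functions $\phi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
For small $\eps$, the statement about \eqref{eq:stay} follows from Lemma~\ref{lem:degree} and a sum over the roots, because $\bs\log^3\lambda=O(N^{2/3})$. For large $\eps$, \eqref{eq:stay} always holds, because $\Delta(A)\le|A|/n$.

Call $\Gamma\in\cW$ \emph{typical} if it avoids $X$, satisfies \eqref{eq:stay}, and
\begin{itemize}
\item $|s(\Gamma)-p_ca^X(\Gamma)|\le2\sigma^{1/3}/\eps$, when $\eps$ is small;
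\item $\Gamma$ is a hypertree, when $\eps$ is large.
\end{itemize}
By \eqref{eq:rounds}, \eqref{eq:ratio} and Lemma~\ref{lem:small}(1), every typical $\Gamma$ satisfies
\begin{equation}\label{eq:typical}
|\Gamma|=(1+o(1))c_0s(\Gamma),\qquad \mu_q^X(\Gamma)=(1+o(1))e^{-\eps_q/c_0-\delta s(\Gamma)}\mu_{p_c}^X(\Gamma)\quad(q=p,p^*).
\end{equation}
In particular $\mu_p^X(\Gamma)=(1+o(1))\vartheta\mu_{p^*}^X(\Gamma)$.

The probability that $\cC^X(x)$ is an atypical member of $\cW$ is $o(\bs/N)$ at $p$ and at $p^*$, and $o(e^{\delta s}\bs/N)$ at $p_c$. For small $\eps$ this follows from Lemma~\ref{lem:near}(1). For large $\eps$ it follows from parts (1) and (2) of Lemma~\ref{lem:small}, since $e^{-\delta s}=O(\bs^{5/2}/N)$ and $\bs^{3/2}w^2/n\to0$. By Lemma~\ref{lem:count}, the atypical members of $\cW$ have mass $o(1)$ under $\mu_p^X$ and $\mu_{p^*}^X$.

It remains to find the total mass. Each $\Gamma$ has $|\Gamma|$ roots, so \eqref{eq:typical} gives
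\[
\sum_{\Gamma\in\cW}\mu_p^X(\Gamma)=(1+o(1))\sum_{x\notin X}\ \sum_{s\le t\le K\bs}\frac{e^{-\eps/c_0-\delta t}}{c_0t}\Pr\nolimits_{p_c}\bigl(s(\cC^X(x))=t\bigr)+o(1).
\]
Cut the range of $t$ into blocks of $\lceil\xi\eps^{-2}\rceil$ integers. On each block the weight varies by a factor $1+O(\xi)$. Apply Lemma~\ref{lem:local} to each block, and then let $\xi\to0$. Since $\delta s\to\infty$ and $\delta(K\bs-s)\to\infty$, the sum is
\[
(1+o(1))\frac{Ne^{-\eps/c_0}}{c_0^2\sqrt{2\pi}}\sum_{t\ge s}t^{-5/2}e^{-\delta t}=\Lambda(s)+o(1).\qedhere
\]
\end{proof}

\section{A single larger component: Proof of Lemma~\ref{lem:giant}}

\subsection{No components of intermediate size}

We show that
\begin{equation}\label{eq:gap}
\Pr\nolimits_{p^*}\bigl(s(\cC(x))>K\bs\bigr)+\Pr\nolimits_p\bigl(s(\cC(x))>K\bs,\ |\cC(x)|<S\bigr)=O(\eps\lambda^{-2}).
\end{equation}
By Lemma~\ref{lem:count}, this proves the subcritical part of Lemma~\ref{lem:giant}. It also shows that whp every component of $\cH^k(n,p)$ of size larger than $K\bs$ has order at least $S$.

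For small $\eps$, \eqref{eq:gap} is Lemma~\ref{lem:near}(2). Let $\eps$ be large. As $\lambda\ge n$, it suffices to prove a bound $O(n^k\lambda^{-cK})+e^{-\Omega(\sqrt n)}$ with $c$ independent of $K$.

If the search finds more than $K\bs$ hyperedges, then it does so within $(1+c_0K\bs)D$ queries. At $p^*$ the expected number of successes in that many trials is at most $(1-c\eps)K\bs$. So the Chernoff bound handles the first term.

For the second term, put $t_1=\lfloor K\bs/(2p)\rfloor$. With probability $1-\lambda^{-cK}$ the first $t_1$ queries find at most $K\bs$ hyperedges, and then $\Delta(A)\le n^{-1/2}$. If the search is not yet finished, lower the success probability to $\min(p,p_1)\ge(1+c\eps)p_0$ by discarding hyperedges independently. The modified search stays inside $\cC(x)$, and Lemma~\ref{lem:degree} applies to it.

Suppose that it ends at a time $t\ge t_1$ with $|A|<S$, and that the conclusion of Lemma~\ref{lem:degree} holds. Then $\Delta(A)=o(\eps)$. By \eqref{eq:rounds}, $|A|\le(1+o(\eps))t/D$, and at least $(1-o(\eps))t$ queries were not clashes. Each success among these adds $c_0$ sets to $A$. So the first $(1-o(\eps))t$ such queries had at most $(1+o(\eps))p_0t$ successes. By the Chernoff bound this has probability at most $e^{-c\eps^2p_0t}\le\lambda^{-c'K}$. Summing over $t\le n^k$ proves \eqref{eq:gap}.

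\subsection{Existence}

Choose $\lceil\eps^{-1}\log^2\lambda\rceil$ independent uniform roots. Search from them in turn at probability $p$, skipping roots already discovered, until a component of size larger than $K\bs$ is found.

By Lemma~\ref{lem:entropy}, the unsuccessful searches discover $O(\bs\log^2\lambda)$ sets in expectation. By the Chernoff bound, whp the set $A_0$ of roots has $\Delta(A_0)=O(n^{-1/2})$. So whp the discovered set is admissible before every search. Here we use Lemma~\ref{lem:degree} if $\eps$ is small, and $\Delta(X)\le|X|/n$ if $\eps$ is large.

Given an admissible discovered set, the next attempt succeeds with probability $\Omega(\eps\log^{-3/2}\lambda)$. This follows from $p\ge p_c$ and Lemma~\ref{lem:local} with $s=\lceil2K\bs\rceil$. Hence whp some attempt succeeds.

\subsection{Uniqueness}

It remains to show that whp $\cH^k(n,p)$ has at most one component of order at least $S$. Mark each $j$-set independently with probability $h=1/S\le\eps^2$, and call a component \emph{marked} if it contains a marked $j$-set. Let $\zeta$ be the probability that a given $k$-set touches two distinct marked components. We first prove that
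\begin{equation}\label{eq:twoarm}
\zeta=O(\eps\sqrt h).
\end{equation}

For $R\subseteq V$ put $Y(R)=\sum(\omega_e-p)$, where the sum is over the $k$-sets $e$ touching $R$ and $\omega_e$ indicates that $e$ is present. Let $R$ be the union of the marked components. It can be revealed by searching from the marked $j$-sets, so $\EX Y(R)=0$. A $k$-set touching several components is absent. Therefore
\[
p\binom nk\zeta\le\EX\Bigl(Y(R)-\sum_{\Gamma\text{ marked}}Y(V(\Gamma))\Bigr)=-N\,\EX\bigl(W_T\,\varphi(|\cC|)\bigr),\qquad\varphi(m)=\frac{1-(1-h)^m}m .
\]
Here $\cC=\cC(x)$, and $W_t=\sum_{i\le t}(\omega_i-p)$ refers to the search from $x$. Note that $\varphi(m)\le\min(h,1/m)$ and $h-\varphi(m)\le h^2m$.

Let $W^{(v)}$ be the value of $W$ when the search first has $|A|\ge v$ or ends. For $v\ge v_0=\eps^{-2}$, optional stopping and Lemma~\ref{lem:entropy} give
\[
\EX W^{(v)}=0,\qquad\EX(W^{(v)})^2\le C\eps v,\qquad\Pr(|\cC|\ge v)\le C\eps.
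\]
By the Cauchy--Schwarz inequality,
\begin{align*}
\EX\bigl(|W_T|;\ v\le|\cC|<2v\bigr)&\le C\eps\sqrt v,\\
\bigl|\EX(W_T;\ |\cC|<v_0)\bigr|=\bigl|\EX(W^{(v_0)};\ |\cC|\ge v_0)\bigr|&\le C,\\
\EX\bigl(|W_T|\,|\cC|;\ |\cC|<v_0\bigr)&\le C\eps^{-2}.
\end{align*}
Multiply the first bound by $\min(h,1/v)$ and sum over $v=2^iv_0$. With the other two bounds we get $|\EX(W_T\varphi(|\cC|))|\le C(\eps\sqrt h+h+h^2\eps^{-2})=O(\eps\sqrt h)$. As $p\binom nk=\Theta(N)$, this proves \eqref{eq:twoarm}.

Now let $E(x,z)$ be the event that $x$ and $z$ lie in distinct marked components, and let $f_i$ be its probability when $|x\setminus z|=i$. Then $f_0=0$. We claim that $f_{i+1}\le\zeta+Cf_i$ for $i<j$. Fix $x,z$ with $|x\setminus z|=i$, and consider
\[
\Sigma=\sum_{e\supset x}\Pr\bigl(e\text{ is present and }E(x,z)\text{ holds}\bigr).
\]
On $E(x,z)$, a shortest path from $x$ to a marked $j$-set uses at most one hyperedge containing $x$. Deleting any other hyperedge containing $x$ preserves $E(x,z)$. Hence $\Sigma\le(1+Dp/(1-p))f_i$.

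On the other hand, at least $D/2$ sets $e\supset x$ have $(e\setminus x)\cap z=\emptyset$. Each contains a $j$-set $x'$ with $|x'\setminus z|=i+1$. With probability at least $f_{i+1}-\zeta$, the event $E(x',z)$ holds and $e$ does not touch the component of $z$. In that case making $e$ present produces $E(x,z)$. So $\Sigma\ge\frac12Dp(f_{i+1}-\zeta)$, and the claim follows.

Thus the expected number of pairs in distinct marked components is $O(N^2\eps S^{-1/2})$. Two components of order at least $S$ are both marked with probability at least $(1-1/e)^2$, and they then yield at least $S^2$ such pairs. So two such components exist with probability
\[
O(N^2\eps S^{-5/2})=O(\sigma^{-5}\lambda^{-1/2})=o(1).
\]
This completes the proof of Lemma~\ref{lem:giant}. \qed

\section{Where the symmetry ends: Proof of Theorem~\ref{thm:depth}}

Write $\mu=\mu_p^\emptyset$ and $\mu^*=\vartheta\mu_{p^*}^\emptyset$. All components in this section have size at most some $w=n^{o(1)}$. By Lemma~\ref{lem:giant} we may count them in $\cH^k(n,p)$ instead of $\cR$. By Lemma~\ref{lem:small}(1),
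\begin{equation}\label{eq:nullity}
\frac{\mu(\Gamma)}{\mu^*(\Gamma)}=\exp\bigl((\eps+\eps^*)\nu(\Gamma)/c_0+O(\eps n^{-1/2})\bigr).
\end{equation}

Let $I_\Gamma$ indicate that $\Gamma$ is a component of $\cH^k(n,p)$. We realise the conditioning on $I_\Gamma=1$ by resetting the $k$-sets that touch $V(\Gamma)$, and write $I_{\Gamma'}^\Gamma$ for the new indicators. Let $\Gamma'\ne\Gamma$. If the two share a $j$-set, then $I^\Gamma_{\Gamma'}=0$. Otherwise $I_{\Gamma'}^\Gamma\ge I_{\Gamma'}$ and $\EX I_{\Gamma'}^\Gamma=(1-p)^{-b}\mu(\Gamma')$, where $b=O(Dw^2/n)$ is the number of $k$-sets touching both. In either case,
\[
\EX|I_{\Gamma'}^\Gamma-I_{\Gamma'}|\le C\mu(\Gamma')\sum_{x\in V(\Gamma),\,y\in V(\Gamma')}G(x,y).
\]
Let $\cY$ be a family that is invariant under permutations of $[n]$. Averaging over relabellings of $\Gamma'$ gives
\begin{equation}\label{eq:stein}
\sum_{\Gamma\in\cY}\mu(\Gamma)\Bigl(\mu(\Gamma)+\sum_{\Gamma'\in\cY\setminus\{\Gamma\}}\EX|I_{\Gamma'}^\Gamma-I_{\Gamma'}|\Bigr)=O\bigl(\mu(\cY)^2w^2/N\bigr).
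\end{equation}
The same holds for $\cR^*$ and $\mu^*$, if we give every possible component its own thinning coin.

\subsection{Above the threshold}

Let $\eps=n^{-o(1)}$ and $w=K\bs$. Let $\cY$ consist of the possible components with size between $s=(j-1+\xi)\delta^{-1}\log n$ and $w$. By Lemma~\ref{lem:small}, under both $\mu$ and $\mu^*$ the family $\cY$ has mass $O(Ne^{-\delta s})=O(n^{1-\xi})$, and its non-hypertrees have mass $O(n^{-\xi}w^2)=o(1)$.

We use the process version of the Chen--Stein theorem \cite[Chapter~10]{BHJ}. It states that the left side of \eqref{eq:stein} bounds the total variation distance between $(I_\Gamma)_{\Gamma\in\cY}$ and independent Poisson variables with the same means. Here this bound is $n^{2-2\xi-j+o(1)}=o(1)$ in both models.

The squared total variation distance between the two Poisson families is at most $\sum_{\Gamma\in\cY}(\sqrt{\mu(\Gamma)}-\sqrt{\mu^*(\Gamma)})^2$. Non-hypertrees contribute $o(1)$ to this sum. By \eqref{eq:nullity}, hypertrees contribute $O(\mu(\cY)/n)=o(1)$. Hence $d(s)\to0$.

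\subsection{Below the threshold}

Take $s=w=\lceil(j-1-\xi)\delta^{-1}\log n\rceil$ for part (1), and $s=w=3$ for part (2). Let $Z$ and $Z^*$ count the non-hypertree components of size $s$ in the two models. By \eqref{eq:nullity}, $\EX Z-\EX Z^*\ge c\eps\EX Z$. By \eqref{eq:stein}, both variances are at most $\EX Z+O((\EX Z)^2s^2/N)$, and $s^2/N=o(\eps^2)$. So Chebyshev's inequality distinguishes the two models whp, provided that $\eps^2\EX Z\to\infty$.

Let $\Gamma$ be a hypertree of size $s-1\ge2$. There are $\Omega(D/n)$ sets $e$ of $k$ vertices that are not hyperedges of $\Gamma$ and contain two of its $j$-sets. If $k\ge j+2$, take $j+1$ vertices of one hyperedge and $k-j-1$ vertices not used by $\Gamma$. If $k=j+1$, take two hyperedges $x\cup\{u\}$ and $x\cup\{u'\}$, choose $v\in x$, and let $e=(x\setminus\{v\})\cup\{u,u'\}$. This is not a hyperedge of $\Gamma$, since $\Gamma$ is a hypertree.

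Adding $e$ gives a non-hypertree of size $s$ and of mass at least $p(1-p)^{c_0D}\mu(\Gamma)\ge cp\mu(\Gamma)$. Each non-hypertree arises from at most $s$ pairs $(\Gamma,e)$. By Lemma~\ref{lem:small}, the hypertrees of size $s-1$ have total mass $\Theta(Ns^{-5/2}e^{-\delta s})$. Therefore
\[
\EX Z\ge cn^{j-1}s^{-7/2}e^{-\delta s}.
\]
This is $n^{\xi-o(1)}$ in part (1) and $\Omega(n^{j-1})$ in part (2). In both cases $\eps^2\EX Z\to\infty$. \qed

\section{Concluding remarks}

\subsection{The extent of the symmetry}

We have located the end of the symmetry only for $\eps=n^{-o(1)}$. Heuristically, the non-giant components of size at least $s$ have total nullity of order $s\Lambda(s)/n$, and each unit of nullity changes the likelihood ratio by a factor $1+\Theta(\eps)$. This suggests that, for $\eps^2s\to\infty$, we have $d(s)\to0$ exactly when $\eps^2s\Lambda(s)=o(n)$. We have not proved this.

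\subsection{Structure of the largest components}

The proof of Lemma~\ref{lem:first} shows that for $\eps>n^{-1/100}$ the largest non-giant components are whp hypertrees. Closer to the critical point, the proof uses no description of their shape. By Theorem~\ref{thm:sym}, questions about the wheels in these components, of the kind raised in \cite{CFDK}, need only be answered in the subcritical phase.

\begin{thebibliography}{99}

\bibitem{AKN} M.~Aizenman, H.~Kesten, and C.~M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.}, 111:505--531, 1987.

\bibitem{AN} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Statist. Phys.}, 36:107--143, 1984.

\bibitem{BHJ} A.~D. Barbour, L.~Holst, and S.~Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.

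\bibitem{BCK} M.~Behrisch, A.~Coja-Oghlan, and M.~Kang. Local limit theorems for the giant component of random hypergraphs. \emph{Combin. Probab. Comput.}, 23:331--366, 2014.

\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.}, 22:556--569, 1985.

\bibitem{Bol} B.~Bollob\'as. The evolution of random graphs. \emph{Trans. Amer. Math. Soc.}, 286:257--274, 1984.

\bibitem{BR} B.~Bollob\'as and O.~Riordan. Counting connected hypergraphs via the probabilistic method. arXiv:1404.5887.

\bibitem{BCHSS} C.~Borgs, J.~T. Chayes, R.~van der Hofstad, G.~Slade, and J.~Spencer. Random subgraphs of finite graphs I: The scaling window under the triangle condition. \emph{Random Structures Algorithms}, 27:137--184, 2005.

\bibitem{CFDK} O.~Cooley, W.~Fang, N.~Del Giudice, and M.~Kang. Subcritical random hypergraphs, high-order components, and hypertrees. arXiv:1810.08107.

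\bibitem{CKK} O.~Cooley, M.~Kang, and C.~Koch. The size of the giant high-order component in random hypergraphs. \emph{Random Structures Algorithms}, 53:238--288, 2018.

\bibitem{CKP} O.~Cooley, M.~Kang, and Y.~Person. Largest components in random hypergraphs. arXiv:1412.6366.

\bibitem{DM} V.~Dewan and S.~Muirhead. Upper bounds on the one-arm exponent for dependent percolation models. arXiv:2102.12123.

\bibitem{DK} S.~Dhara and T.~Kang. Giants through higher-order paths in random simplicial complexes. arXiv:2605.03151.

\bibitem{Dwa} M.~Dwass. The total progeny in a branching process and a related random walk. \emph{J. Appl. Probab.}, 6:682--686, 1969.

\bibitem{ER} P.~Erd\H os and A.~R\'enyi. On the evolution of random graphs. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 5:17--61, 1960.

\bibitem{Fre} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.}, 3:100--118, 1975.

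\bibitem{HLS} R.~van der Hofstad, M.~J. Luczak, and J.~Spencer. The second largest component in the supercritical 2D Hamming graph. arXiv:0801.1608.

\bibitem{HutLoc} T.~Hutchcroft. Locality of the critical probability for transitive graphs of exponential growth. \emph{Ann. Probab.}, 48:1352--1371, 2020.

\bibitem{HutNA} T.~Hutchcroft. Slightly supercritical percolation on nonamenable graphs I: The distribution of finite clusters. arXiv:2002.02916.

\bibitem{HutTri} T.~Hutchcroft. On the derivation of mean-field percolation critical exponents from the triangle condition. arXiv:2106.06400.

\bibitem{LP} L.~Lu and X.~Peng. High-order phase transition in random hypergraphs. arXiv:1409.1174.

\bibitem{Luc} T.~{\L}uczak. Component behavior near the critical point of the random graph process. \emph{Random Structures Algorithms}, 1:287--310, 1990.

\end{thebibliography}

\appendix
\section{Glossary}

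\begin{tabular}{|l|l|}
\hline
\textbf{Symbol} & \textbf{Meaning}\\
\hline
$N$, $D$ & number of $j$-sets; number of $k$-sets containing a given $j$-set\\
$p_c$, $p$, $p^*$ & critical, supercritical and dual probabilities\\
$\lambda$, $\bs$, $\sigma$, $S$ & $\eps^3N$; $\eps^{-2}\log\lambda$; $\lambda^{-1/(100j)}$; $\sigma^2\eps N$\\
$s(\Gamma)$, $|\Gamma|$, $\nu(\Gamma)$ & size, order and nullity of $\Gamma$\\
$\mu_q^X(\Gamma)$ & probability that $\Gamma$ is a component of $\cH^k(n,q)-X$\\
$A$, $B$, $T$ & discovered $j$-sets; pending $k$-sets; total number of queries\\
$\Delta(A)$ & largest normalised degree of $A$\\
$U_t$, $\ell_t$ & potential after query $t$; loss of query $t$\\
\hline
\end{tabular}

\end{document}
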